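# The Complexity of Eigenvectors and Singular Vectors of 3-Tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every real 3-tensor has a real eigenvector and a real singular triple. Hillar and Lim (2013) showed that finding one with a *prescribed* eigenvalue or singular value is NP-hard. We determine the complexity of finding *any* one, to an accuracy given in binary.

We first prove that computing an approximate eigenvector is PPA-complete. The reduction resembles the copying idea of Anagnostides, Panageas, Sandholm, and Yan (2025) for team games. Auxiliary blocks of coordinates are forced to become scaled copies of a base quaternion, so that quadratic terms simulate an arbitrary circuit. The eigenvalue acts as the adversary that keeps the copies in check.

With a second copying gadget, we prove that computing an approximate singular triple is PLS-complete, even though saddle points are accepted. Finally, we show that in odd dimension the eigenvector problem is PPAD-complete, and CLS-complete for symmetric tensors.

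## 1 Introduction

We study the two basic spectral problems for tensors of order three. A tensor $T$ defines the trilinear form
$$T(x,y,z)=\sum_{i,j,k}T_{ijk}\,x_iy_jz_k,$$
and leaving one argument open gives a vector, such as $T(x,y,\cdot)$. The following notions go back to Lim [Lim05] and Qi [Qi05].

**Definition 1.1.** A real unit vector $x$ is an *$\epsilon$-eigenvector* of $T\in\mathbb Q^{n\times n\times n}$ if $\|T(x,x,\cdot)-\lambda x\|\le\epsilon$ for some $\lambda\in\mathbb R$. Real unit vectors $(x,y,z)$ form an *$\epsilon$-singular triple* of $T\in\mathbb Q^{l\times m\times n}$ if, for some $\sigma\in\mathbb R$, each of
$$T(\cdot,y,z)-\sigma x,\qquad T(x,\cdot,z)-\sigma y,\qquad T(x,y,\cdot)-\sigma z$$
has norm at most $\epsilon$.

Throughout, $\epsilon$ is part of the input and is written in binary. These objects are the targets of the tensor power method and of alternating least squares for rank-one approximation [DDV00, KM11]. For symmetric matrices, both analogous problems can be solved in polynomial time.

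Finding an eigenpair of a 3-tensor is the first problem stated by Hillar and Lim [HL13, Problem 1.1]. They proved that it is NP-hard to decide whether a given number is an eigenvalue or a singular value, and to approximate the corresponding vectors. These results depend on the value being prescribed. Without that requirement, both problems always have solutions [CS13, Lim05], so neither is NP-hard unless NP = coNP [MP91]. To our knowledge, it has remained open whether *some* eigenvector or singular triple of a 3-tensor can be computed in polynomial time.

### 1.1 Our results

We show that both problems are complete for standard classes of total search problems [JPY88, Pap94]. Table 1 gives an overview.

*Table 1: Complexity of the spectral problems for 3-tensors.*

| Solution concept | Tensors | Complexity |
|---|---|---|
| $\epsilon$-eigenvector | general | PPA-complete (Theorem 1.2) |
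| $\epsilon$-singular triple | general | PLS-complete (Theorem 1.3) |
| $\epsilon$-eigenvector | odd dimension | PPAD-complete (Theorem 1.4) |
| $\epsilon$-eigenvector | symmetric, odd dimension | CLS-complete (Theorem 1.4) |

**Eigenvectors.** Our main result concerns the problem of Hillar and Lim.

**Theorem 1.2.** *Computing an $\epsilon$-eigenvector of a 3-tensor is PPA-complete.*

The problem is therefore equivalent to the Borsuk–Ulam problem and to necklace splitting [ABB20, FG19], although its input is only an array of numbers.

Our reduction resembles an idea of Anagnostides, Panageas, Sandholm, and Yan [APSY25]. To prove hardness for team games, they add an adversary who forces two players to copy each other, so that a bilinear payoff behaves like a quadratic one. Their analysis has two parts: equilibrium forces copying, and the adversary has a negligible effect on the original game.

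Our analysis has two similar parts, with one new difficulty. A player in equilibrium is best responding, whereas a block of an eigenvector only satisfies an equation, and that equation may have roots far from the intended one. We write the copying constraints with quaternion multiplication, which is invertible at every nonzero point. We then use the eigenvalue as the adversary: if the copies grow large, it takes a value that makes them all small.

**Singular vectors.** Singular triples are the critical points of $T(x,y,z)$ on a product of three spheres. Those with $\sigma\ge0$ are exactly the pure Nash equilibria of the game in which three players choose unit vectors and share the payoff $T(x,y,z)$. On a product of simplices, finding a first-order point of a polynomial lies in CLS = PPAD ∩ PLS [FGHS22]. On spheres, the problem captures all of local search.

**Theorem 1.3.** *Computing an $\epsilon$-singular triple of a 3-tensor is PLS-complete.*

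Here too, auxiliary coordinates copy the quantities that we want to square. Almost all of their mass stays on a single *anchor*, which corresponds to the neutral action of the adversary in [APSY25]. A critical point may select any anchor, so we arrange the copies in a Latin square in which every anchor does the same job.

**Odd dimension and symmetric tensors.** The hard instances for Theorem 1.2 have even dimension. This is necessary unless PPA = PPAD.

**Theorem 1.4.** *For odd $n$, computing an $\epsilon$-eigenvector of an $n\times n\times n$ tensor is PPAD-complete. If the tensor is also symmetric, the problem is CLS-complete.*

For symmetric 3-tensors of unrestricted dimension, it follows that the problem is CLS-hard and lies in PPA ∩ PLS. We do not close this last gap.

### 1.2 Further related work

Beyond [HL13], hardness results for tensors concern global questions such as the spectral norm, whose threshold problem is $\exists\mathbb R$-hard [Maj26]. Ahmadi and Hall [AH26] prove NP-hardness for approximating critical points of polynomials on $\mathbb R^n$, where there is no compactness to guarantee a solution.

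On boxes, finding a KKT point is CLS-complete for quadratic polynomials [FGHS24], and even for bilinear ones [APY26]. Hollender and Zampetakis [HZ23] proved that finding a stationary point of a bounded smooth function on the plane is PLS-complete. Their function is periodic and is given by a Turing machine. Section 4.1 also exploits periodicity, through a different construction that yields an explicit polynomial. Goldberg and Hollender [GH21] proved that the hairy ball problem is PPAD-complete, and we use their membership theorem.

We borrow several other tools. The median construction in Lemma 3.1 is from [FGHS22]. Simulating gates with geometrically decreasing weights is due to Krentel [Kre90], and the backpropagation argument in Lemma 4.3 follows [FGHS24]. The second-order calculation in Section 4.3 resembles the perturbation gadgets of [KKR06].

## 2 Preliminaries

**Notation.** We write $\|\cdot\|$ for the Euclidean norm, $[n]=\{1,\dots,n\}$, and $[t]_+=\max\{t,0\}$. A *form* is a homogeneous polynomial. Any map $F:\mathbb R^n\to\mathbb R^n$ whose coordinates are rational quadratic forms equals $x\mapsto T(x,x,\cdot)$ for some $T$. If $F$ is a gradient, $T$ can be taken symmetric.

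We identify the quaternions $\mathbb H$ with $\mathbb R^4$ by writing $z=z_0+z_1\mathbf i+z_2\mathbf j+z_3\mathbf k$. We use the facts $|zw|=|z||w|$ and $z\bar z=|z|^2$.

**Hidden factors.** Each reduction starts from an instance of some size $s$, accuracy included, and introduces a small parameter. The symbols $O(\cdot)$ and $\Omega(\cdot)$ hide factors between $2^{-\mathrm{poly}(s)}$ and $2^{\mathrm{poly}(s)}$ that do not depend on this parameter. A "sufficiently small" parameter thus needs only $\mathrm{poly}(s)$ bits. When we induct over polynomially many gates, each step multiplies the hidden factor by a fixed $2^{\mathrm{poly}(s)}$, which respects this convention.

**Spheres.** Solutions are rational unit vectors. Rounding in a stereographic chart approximates any direction within $2^{-t}$ by such a vector, in time polynomial in $t$ and the dimension. All our conditions are $O(1)$-Lipschitz, so we suppress this rounding.

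A unit vector $x$ is a *$\delta$-critical point* of a polynomial $f$ if $\nabla f(x)$ is within $\delta$ of the line $\mathbb Rx$. On a product of spheres we require this in each factor. The notion depends only on the restriction of $f$ to the sphere. Hence a polynomial whose monomials all have even degree can be made into a form by multiplying its terms by powers of $\|x\|^2$.

**Boxes.** A point $x$ of a box is a *$\xi$-KKT point* of a map $V$ if, for every $i$,

- $V_i(x)\le\xi$ unless $x_i$ is at its lower bound, and
- $V_i(x)\ge-\xi$ unless $x_i$ is at its upper bound.

For a function, we apply this to the gradient. If the function also depends on an angle $\theta$, we require in addition that its $\theta$-derivative be at most $\xi$ in magnitude.

**Circuits.** A *circuit* is a sequence of gates, each a rational polynomial of degree at most two in the inputs and earlier gates. It is *tame* on a domain if all gate values are $O(1)$ there. We implement a Boolean NAND by $1-ab$, which preserves the range $[0,1]$.

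**Known results.** We rely on the following four theorems.

**Theorem 2.1** ([ABB20]). *The following problem, 2D-Tucker, is PPA-complete. A Boolean circuit labels the points of a square grid by $\{\pm1,\pm2\}$, with opposite labels at antipodal boundary points. Find two corners of one grid cell that have opposite labels.*

**Theorem 2.2** ([SY91], local max-cut). *Given a multilinear quadratic polynomial $\phi$ with integer coefficients and $\phi(0)=0$, it is PLS-complete to find a point of $\{0,1\}^n$ at which no single flip decreases $\phi$.*

**Theorem 2.3.** *Given a rational affine map $V(x)=Dx+c$ and $\xi>0$ in binary, finding a $\xi$-KKT point of $V$ on $[-1,1]^n$ is PPAD-hard [BCCF24, Theorem 4.4]. For symmetric $D$, it is CLS-hard [FGHS24].*

**Theorem 2.4** ([GH21]). *Finding an $\epsilon$-approximate zero of a polynomial-time computable, $2^{\mathrm{poly}}$-Lipschitz tangent vector field on an even-dimensional sphere is in PPAD. The dimension may be part of the input.*

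## 3 Complexity of eigenvectors

This section proves Theorem 1.2, beginning with the lower bound.

### 3.1 PPA-hardness

We first obtain a hard eigenvector problem in four dimensions, for a map given by a circuit. This uses an approximation lemma, proved in Appendix A.1.

**Lemma 3.1.** *Fix constants $d$ and $\xi>0$. Suppose an instance determines an $O(1)$-Lipschitz function on $[-2,2]^d$ that can be evaluated at rational points in polynomial time. Then we can construct in polynomial time a circuit that, on $[-1,1]^d$, is tame and within $\xi$ of the function.*

**Lemma 3.2** (A hard even map). *From a 2D-Tucker instance we can construct a circuit with the 16 inputs $z_az_b$ and an output $E(z)\in\mathbb H$, with the following properties. The circuit is tame for $|z|=1$. Any unit $z$ for which $E(z)$ is within $1/20$ of $\mathbb Rz$ yields a solution.*

*Proof.* Scale the grid to $[-1,1]^2$. Replace each label $\pm i$ by the vector $\pm e_i\in\mathbb R^2$, and let $\varphi$ be the bilinear interpolation of these vectors. Then $\varphi$ is odd on the boundary of the square, and $\|\varphi\|_1=1$ on every cell without opposite labels.

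On the surface of the cube $[-1,1]^2\times[-1,1]$, define
$$\gamma(y,h)=\tfrac{1+h}{2}\,\varphi(y)-\tfrac{1-h}{2}\,\varphi(-y).$$
This map is odd, and its value at each surface point is $\varphi(y)$ or $-\varphi(-y)$. Extend it to $\mathbb R^3$ by positive homogeneity of degree one, and set
$$g(z)=\gamma_1(z_0,z_1,z_2)\,\mathbf i+\gamma_2(z_0,z_1,z_2)\,\mathbf j+z_3\,\mathbf k.$$
Then $g$ is $O(1)$-Lipschitz, and $g(cz)=c\,g(z)$ for every real $c$.

Suppose $|z|=1$ and $|g(z)|\le1/10$. Then $\|(z_0,z_1,z_2)\|_\infty>1/2$, so $\|\gamma\|_1<1$ at the corresponding surface point $(y,h)$. Hence a cell containing $y$ or $-y$ has opposite labels.

Since $g(z)$ is purely imaginary, the distance from $z\,g(z)$ to $\mathbb Rz$ equals $|g(z)|$ for unit $z$. Moreover,
$$z\,g(z)=\sum_{a=0}^3(z_az)\,g(z_az).$$
The right side is an $O(1)$-Lipschitz, efficiently computable function of the products $z_az_b$. Apply Lemma 3.1 to its four coordinates with $\xi=1/40$. The resulting $E(z)$ is within $1/20$ of $z\,g(z)$. So the hypothesis on $z$ gives $|g(z)|\le1/10$. ∎

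**Definition of the tensor.** Let $s_1(z),\dots,s_m(z)$ be the gate values, the first 16 being the inputs. For $j>16$, write $s_j=\Gamma_j(s_1,\dots,s_{j-1})$. Let $\eta>0$ be sufficiently small.

We center the circuit at $z=1$. For an input, let $c_j=s_j(1)$. For any other gate, let $c_j$ be $\Gamma_j(c)$ rounded to within $\eta$. By induction, $c_j=s_j(1)+O(\eta)$. Expand
$$\Gamma_j(c+t)-\Gamma_j(c)=L_j(t)+Q_j(t),$$
where $L_j$ is a linear form and $Q_j$ is a quadratic form, both with $O(1)$ coefficients. The centered values $t_j=s_j(z)-c_j$ then satisfy
$$t_j=L_j(t)+Q_j(t)+O(\eta)\qquad(j>16).\tag{1}$$

For each gate we add a block $w_j\in\mathbb H$, intended to hold the scaled copy $t_j\bar z$. Define real quadratic forms $q_j(z,w)$ as follows.

- For the input $z_az_b$, let $q_j=z_az_b-c_j|z|^2$. This form vanishes at $z=\pm1$.
- For any other gate, take $L_j+Q_j$. Replace each linear monomial $t_a$ by $\mathrm{Re}(zw_a)$, and each quadratic monomial $t_at_b$ by $\langle w_a,w_b\rangle$.

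Let $o(z,w)\in\mathbb H$ have the coordinates $c_j|z|^2+\mathrm{Re}(zw_j)$, where $j$ runs over the four output gates. Our tensor is the quadratic map on $\mathbb H^{1+m}$ given by
$$F(z,w)=\Big(\eta^4\,o(z,w)-\eta^5\|w\|^2,\ \ \big(zw_j-q_j(z,w)\big)_{j\in[m]}\Big).\tag{2}$$

Fix an $\eta^{15}$-eigenvector $(z,w)$ with eigenvalue $\lambda$. We have $\lambda=O(1)$ and $o=O(|z|)$, so the first block gives $\eta^5\|w\|^2\le O(|z|)+\eta^{15}$. Since $|z|^2+\|w\|^2=1$, this forces $|z|=\Omega(\eta^5)$.

Divide $z$, $w$, and $\lambda$ by $|z|$. This divides the residual by $|z|^2$. From now on, then, $|z|=1$ and
$$\lambda z=\eta^4o-\eta^5\|w\|^2+O(\eta^5),\tag{3}$$
$$(z-\lambda)\,w_j=q_j+O(\eta^5)\qquad(j\in[m]),\tag{4}$$
where $o=O(1+\|w\|)$.

If $\lambda$ were zero, (4) would evaluate the circuit. So we first show that the adversary $\lambda$ is small. It can be large only when $w$ is very large. In that case (3) pushes $z$ toward $\pm1$, where the centered circuit computes zero, and gives $\lambda$ a sign that can only damp the computation.

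**Lemma 3.3** (The eigenvalue is negligible). *We have $\|w\|\le\eta^{-2}$ and $\lambda=O(\eta)$.*

*Proof.* Suppose $\|w\|>\eta^{-2}$. Then (3) gives
$$\lambda z=-\eta^5\|w\|^2\,(1+O(\eta)),$$
where the error term is a quaternion. As $\lambda$ is real and $|z|=1$, we get $z=-\mathrm{sgn}(\lambda)+O(\eta)$. In particular $\lambda z_0\le0$, so
$$|z-\lambda|^2=1-2\lambda z_0+\lambda^2\ge1.$$
By (4), $|w_j|\le|q_j|+O(\eta^5)$ for every $j$.

For an input gate, $q_j=O(\eta)$, because $q_j$ vanishes at $z=\pm1$. For any other gate, every monomial of $q_j$ contains a coordinate of an earlier block, and no later block appears. Induction on $j$ gives $w_j=O(\eta)$ for all $j$. This contradicts $\|w\|>\eta^{-2}$.

Substituting $\|w\|\le\eta^{-2}$ into (3) now gives $\lambda=O(\eta)$. ∎

**Lemma 3.4** (Eigenvectors force copying). *For every $j$, we have $w_j=t_j\bar z+O(\eta)$.*

*Proof.* We use induction on $j$. If the claim holds for earlier blocks $a$ and $b$, then
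$$\mathrm{Re}(zw_a)=t_a+O(\eta)\qquad\text{and}\qquad\langle w_a,w_b\rangle=t_at_b+O(\eta).$$
By (1), $q_j=t_j+O(\eta)$. For an input gate, $q_j=t_j$ exactly. Lemma 3.3 gives $(z-\lambda)^{-1}=\bar z+O(\eta)$, and the claim follows from (4). ∎

These two lemmas complete the reduction.

**Proposition 3.5.** *Every $\eta^{15}$-eigenvector of (2) yields a solution of the 2D-Tucker instance.*

*Proof.* By Lemma 3.4, $\|w\|=O(1)$ and $o=E(z)+O(\eta)$. Dividing (3) by $\eta^4$ gives $E(z)=\eta^{-4}\lambda z+O(\eta)$. For small $\eta$, Lemma 3.2 applies. ∎

### 3.2 Membership in PPA

We deform $F$ into the identity and apply Sperner's lemma. The deformed map has useless zeros near the origin. Because $F$ is even, these come in antipodal pairs, and we can join the paths that end at them.

**Lemma 3.6.** *Computing an $\epsilon$-eigenvector is in PPA.*

*Proof.* Assume $n\ge2$, and let $F(y)=T(y,y,\cdot)$. On $[-2,2]^n$, put
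$$\chi(y)=[\,\|y\|_\infty-1\,]_+,\qquad \Phi(y)=(1-\chi(y))F(y)+\chi(y)\,y.$$
Then $\Phi$ is even on $[-1,1]^n$, and $\Phi(y)=y$ on the outer boundary.

Take the grid of mesh $h$, where $1/h$ is a large integer, with Kuhn's triangulation [Kuh60]. Its simplices are the chains $y^0,\dots,y^n$ that increase each coordinate once by $h$. This triangulation is invariant under $y\mapsto-y$. Label a vertex by the least $i$ with $\Phi_i(y)>0$, or by $n+1$ if there is none. Call a facet a *door* if its labels are $1,\dots,n$.

There is exactly one door on the boundary. On the face $y_i=-2$ the label $i$ is absent, and on the face $y_i=2$ all labels are at most $i$. So a boundary door lies in $y_n=2$. There the labels cannot increase along a chain, so they must read $n,n-1,\dots,1$. The only such chain starts at $(0,\dots,0,2)$ and raises the coordinates $n-1,\dots,1$ in that order.

Form a graph on the simplices and one outer node, with an edge through each door. A fully labeled simplex has one door, and any other simplex has zero or two. For each fully labeled simplex $S\subseteq[-1,1]^n$, add an edge between $S$ and $-S$, which is also fully labeled. These two simplices are distinct and share no facet, since the origin is a vertex of the grid.

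All degrees are now at most two, neighbors are computable in polynomial time, and the outer node is a leaf. Finding another leaf is a PPA problem.

Any other leaf is a fully labeled simplex with a vertex $y$ outside $[-1,1]^n$. Every coordinate of $\Phi$ is positive at one vertex of this simplex and nonpositive at another, so $\Phi(y)=O(h)$. Hence $\chi\le\|\chi y\|_\infty=O(1-\chi)+O(h)$, which gives $1-\chi=\Omega(1)$. Therefore
$$F(y)=-\frac{\chi}{1-\chi}\,y+O(h),$$
and $y/\|y\|$ is an $O(h)$-eigenvector. ∎

*Proof of Theorem 1.2.* Hardness follows from Theorem 2.1 and Proposition 3.5. Membership is Lemma 3.6. ∎

## 4 Complexity of singular vectors

The reduction for Theorem 1.3 has three stages. We build a hard polynomial that is periodic in one variable, place it on a sphere, and then use copying to make it trilinear.

### 4.1 A hard polynomial on a cylinder

Fix an instance $\phi$ of Theorem 2.2. We begin with a function on the cube whose *low* KKT points are all solutions.

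Each vertex that is not locally optimal *chooses* the edge that flips its first improving coordinate. An edge is *open* if one of its endpoints chooses it. Let $b_i(x)\in[0,1]$ be computed by a NAND circuit on the coordinates other than $x_i$. At Boolean points it equals $0$ if the edge in direction $i$ is open, and $1$ otherwise.

Let $\Lambda=O(1)$ satisfy $\Lambda\ge1+|\partial_jb_i|$ on the cube for all $i,j$. With $h_i=x_i(1-x_i)$ and $M$ sufficiently large, define
$$g(x)=\phi(x)+M\sum_ih_i\Big(b_i+\Lambda\sum_{j\ne i}h_j\Big).$$

**Lemma 4.1** (Low KKT points are solutions). *Every $\frac12$-KKT point $x\in[0,1]^n$ of $g$ with $g(x)\le2$ is a locally optimal vertex.*

*Proof.* Let $v$ be a vertex nearest to $x$, and let $D_j=(1-2v_j)\partial_j$ be the derivative away from $v$. Put $\kappa_j=b_j+\sum_{l\ne j}h_l$. We claim that $\kappa_j=O(1/M)$ for every fractional coordinate $j$.

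If $|x_j-v_j|\ge1/4$, the claim follows from $2\ge\phi(x)+Mh_j\kappa_j$. Otherwise $D_jh_j\ge1/2$, and the KKT condition gives
$$\tfrac12\ \ge\ D_jg\ \ge\ D_j\phi+\tfrac M2\,b_j+M\sum_{l\ne j}h_l\,(\Lambda+D_jb_l)\ \ge\ D_j\phi+\tfrac M2\,\kappa_j.\tag{5}$$
This proves the claim. So when $x_j$ is fractional, all other coordinates are within $O(1/M)$ of $v$, and the edge at $v$ in direction $j$ is open. The slope of $\phi$ along an open edge is a nonzero integer.

Suppose two coordinates are fractional. Then $x=v+O(1/M)$, and (5) applies to both. Each of the two edges has slope at most $\frac12+O(1/M)$ away from $v$, hence negative slope. Both must then be chosen by $v$, which is impossible.

Suppose exactly one coordinate $j$ is fractional. Then $\partial_jg=\partial_j\phi$ is a nonzero integer, contradicting the KKT condition.

So $x=v$. If $v$ chose an edge in direction $j$, we would have $D_jg=D_j\phi\le-1$, again a contradiction. ∎

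We remove the high KKT points by varying the objective periodically with an angle $\theta$. During the first half turn, a penalty holds $x$ at the origin, where $g=0$, and the weight on $g$ rises at no cost. During the second half turn, the penalty is off and the weight falls, which lowers the objective at every high point. A function of $\theta$ alone spreads this decrease over the whole circle.

Let $G\ge1$ bound every $|\partial_ig|$ on the cube. Put $\gamma=1/(100nG)$, $K=4G/\gamma^2$, and $Q(x)=\sum_ix_i$. Define
$$\Phi(\theta,x)=K\,[\sin\theta]_+^2\,Q(x)+(1-\cos\theta)\,g(x)+\cos\theta-\tfrac14\sin2\theta.$$

**Lemma 4.2** (Rotation removes the high points). *For sufficiently small $\tau$, at every $\tau$-KKT point $(\theta,x)$ of $\Phi$ the point $x$ is a locally optimal vertex.*

*Proof.* Suppose not. With $s=\sin\theta$,
$$\partial_\theta\Phi=2K[s]_+Q\cos\theta+s\,g+s^2-s-\tfrac12.$$
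We show that this is at most $-1/4$, which is a contradiction.

*Case $s<-\gamma$.* Here $1-\cos\theta\ge\gamma^2/2$, so $x$ is a $\frac12$-KKT point of $g$. Lemma 4.1 gives $g>2$. Hence $\partial_\theta\Phi\le s+s^2-\frac12\le-\frac12$.

*Case $s>\gamma$.* Here $\partial_i\Phi\ge K\gamma^2-2G>\tau$ for every $i$, so $x=0$. Hence $\partial_\theta\Phi=s^2-s-\frac12\le-\frac12$.

*Case $|s|\le\gamma$.* Since $|g|\le nG$, all terms but the first sum to at most $-\frac25$. The first is positive only if $s>0$, $\cos\theta>0$, and some $x_i>0$. In that event $1-\cos\theta\le s^2$, so $\tau\ge\partial_i\Phi\ge(K-G)s^2\ge s^2$. The first term is then at most $2Kn\sqrt\tau\le\frac1{10}$. ∎

The next two lemmas remove the circuits and then the box. Their proofs are in Appendix A.2.

**Lemma 4.3.** *We can construct a polynomial $\Psi(\theta,x)$, with $x\in[-1,1]^{n'}$, and a tolerance $\delta>0$, such that every $\delta$-KKT point of $\Psi$ yields a locally optimal vertex. The polynomial has degree at most two in $(\cos\theta,\sin\theta)$ and at most four in $x$.*

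Let $V:\mathbb R^n\to\mathbb R^n$ be any map with $\|V(x)\|_\infty\le G\max\{1,\|x\|_\infty\}^3$, where $G\ge1$. Introduce variables $u_{i,j}$ for $i\in[n]$ and $0\le j\le k$. Write $x_i=u_{i,0}$ and $u_{i,k+1}=0$. Put
$$R(u)=\frac14\sum_{i=1}^n\sum_{j=0}^k\big(u_{i,j}^2-u_{i,j+1}\big)^2,\qquad W(u)=\nabla R(u)+\beta V(x),\tag{6}$$
where $\beta=2^{-k-5}/G$ and $V$ is added to the coordinates with $j=0$. By repeated squaring, $R$ imitates a very high power of each $x_i$, which acts as a wall at $\pm1$.

**Lemma 4.4** (A polynomial wall).

1. *If $u_a$ is a coordinate of largest magnitude and $|u_a|\ge2$, then $\mathrm{sgn}(u_a)\,W_a(u)\ge1$.*
2. *Given $\xi\in(0,1)$, we can choose an odd $k$ and then $\tau>0$, with $k$ and $\log(1/\tau)$ polynomial in $\log(2G/\xi)$, so that the following holds whenever $\|W(u)\|_\infty\le\tau$. We have $x\in[-1,1]^n$, and for every $i$, $V_i(x)\le\xi$ unless $x_i<-1+\xi$, and $V_i(x)\ge-\xi$ unless $x_i>1-\xi$.*

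If $V$ is $O(1)$-Lipschitz on the box, moving the coordinates that are within $\xi$ of $\pm1$ to the boundary produces an $O(\xi)$-KKT point. We apply this with $V=\nabla_x\Psi(\theta,\cdot)$ and set
$$p(\theta,u)=R(u)+\beta\,\Psi(\theta,x),\qquad u\in\mathbb R^N.$$
Any point at which the full gradient of $p$ is sufficiently small then yields a locally optimal vertex.

### 4.2 From the cylinder to the sphere

An even polynomial on a sphere has many critical points, and every one of them must be hard to find. We start from a polynomial whose critical set consists of a few circles, around which it is very flat. We then plant a tiny copy of $p$ at each circle.

Let $n=2N+1$, and consider the unit sphere of $\mathbb C^n=\mathbb R^{2n}$. Put $P_j=\sum_{a>j}|z_a|^2$, and let $\psi$ be a polynomial with $\psi'(P)=P^2(1-P)^2$. Let $\sigma_l=1$ for $l\le N+1$, and $\sigma_l=-1$ otherwise.

Regard $p$ as a polynomial $p(\omega,u)$ in $u$ and the real and imaginary parts of $\omega=e^{\mathrm i\theta}$. For small $r>0$, define
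$$f(z)=\sum_{j=1}^{n-1}\psi(P_j)+r^5\sum_{l=1}^n\sigma_l\,|z_l|^6\,p\Big(z_l^2,\ \big(\mathrm{Re}(\bar z_lz_{l+\sigma_lb})/r\big)_{b\in[N]}\Big).$$
All monomials have even degree at most 18.

**Lemma 4.5.** *Every $r^6$-critical point of $f$ yields a point at which $\nabla p=O(r)$.*

*Proof.* Let $z_i$ have the largest modulus. Use the coordinates $z_i=te^{\mathrm i\varphi}$ and $z_a=\xi_ae^{\mathrm i\varphi}$ for $a\ne i$. Here $\Delta=\|\xi\|$ and $t=\sqrt{1-\Delta^2}\ge n^{-1/2}$. In this chart, all partial derivatives of $f$ are $O(r^6)$. Put $\bar\Delta=\Delta+r$, $\theta=2\varphi$, and $u_b=\mathrm{Re}\,\xi_{i+\sigma_ib}/r$.

The first sum in $f$ does not depend on $\varphi$. If $\zeta$ is the real or imaginary part of $\xi_a$, the derivative of this sum in $\zeta$ is $\mathrm{sgn}(a-i)\,\kappa_a\zeta$, where
$$\kappa_a=2\sum_{\min(a,i)\le j<\max(a,i)}\psi'(P_j).$$
For each such $j$, one of $P_j$ and $1-P_j$ lies in $[\,|\xi_a|^2,\Delta^2]$, and the other is at least $1/n$. Hence
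$$2|\xi_a|^4/n^2\le\kappa_a\le2n\Delta^4.$$

In the second sum, a term with $l\ne i$ is $r|\xi_l|^6$ times a function whose value and gradient are $O(1)$. Its gradient is therefore $O(r\Delta^5)$.

The term with $l=i$ equals $\sigma_ir^5p(\theta,u)+(t-1)\Pi$ for a smooth function $\Pi$. Since $p$ has degree at most four in $u$, we have $\Pi=O(r\bar\Delta^4)$ and $\nabla\Pi=O(r\bar\Delta^3)$. Also $t-1=O(\Delta^2)$ and $\nabla t=O(\Delta)$. So the gradient of $(t-1)\Pi$ is $O(r\bar\Delta^5)$.

Collecting terms, we obtain
$$
\begin{aligned}
\kappa_a\zeta+r^4\partial_bp&=O(r\bar\Delta^5)&&\text{if }\zeta\text{ is the coordinate }ru_b,\\
\kappa_a\zeta&=O(r\bar\Delta^5)&&\text{for every other }\zeta,\\
r^5\partial_\theta p&=O(r\bar\Delta^5).
\end{aligned}\tag{7}
$$

Let $\zeta$ be a real coordinate of largest magnitude, and suppose $|\zeta|\ge2r$. Then $\kappa_a|\zeta|=\Omega(\Delta^5)$ and $\bar\Delta\le2\Delta$. If $\zeta$ is the coordinate $ru_b$, then $\partial_bp$ has the sign of $\zeta$ by Lemma 4.4(1). In either case (7) gives $\Delta^5=O(r\Delta^5)$, which is false for small $r$.

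Thus $\bar\Delta=O(r)$ and $\kappa_a\zeta=O(r^5)$ for every $\zeta$. Now (7) gives $\nabla p=O(r)$. ∎

### 4.3 The copying gadget

It remains to lower the degree. We first write the objective as a sum of squares (see Appendix A.2).

**Lemma 4.6.** *Let $f$ be a rational form of constant degree $2e$. In polynomial time we can find a constant $C$ and rational forms $q_s$ of degree $e$ with $f+C\|x\|^{2e}=\sum_sq_s^2$. Likewise, if $B(x,y)$ is biquadratic, we can write $B+C\|x\|^2\|y\|^2$ as a sum of squares of rational bilinear forms.*

The added term is constant on the sphere, so we may assume $f=\sum_{s=1}^mq_s^2$. Let $\delta>0$ be sufficiently small.

For $k,l\in[2m]$, define $q_{kl}=q_{lk}$ as follows. If exactly one of $k,l$ is at most $m$, put $q_{kl}=\omega_{kl}\,q_s$. Here $s\equiv k+l\pmod m$, and $\omega_{kl}$ is a rational number within $\delta$ of $\sqrt{|k-l|}$. Otherwise put $q_{kl}=0$.

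For a fixed $i$, each $q_s$ occurs in exactly one $q_{il}$, and the corresponding differences $i-l$ all have the same sign. Therefore, on the unit ball,
$$\sum_{l\ne i}\frac{q_{il}\,\nabla q_{il}}{i-l}=\pm\frac12\nabla f+O(\delta)\qquad\text{for every }i\in[2m].\tag{8}$$
This identity lets any index serve as the anchor. The next lemma shows that some index does.

**Lemma 4.7** (One anchor carries the mass). *Suppose the blocks $y_1,\dots,y_{2m}$ of a unit vector satisfy $(l-\lambda)y_l+\delta G_l=O(\delta^3)$, where $G_l=O(1)$. Then for some $i$,*
$$\|y_i\|=1-O(\delta^2)\qquad\text{and}\qquad y_l=\frac{\delta\,G_l}{i-l}+O(\delta^2)\quad(l\ne i).$$

*Proof.* Let $y_i$ be a largest block. Its equation gives $\lambda=i+O(\delta)$. Divide each other equation by $\lambda-l=i-l+O(\delta)$. ∎

We use the gadget in two ways. For odd $e\ge3$, take blocks $x_1,\dots,x_{2m}$ of the same dimension as $x$, and define
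$$f'=\frac12\sum_ll\,\|x_l\|^2+\delta\sum_{k,l}\langle e_1,x_l\rangle\,q_{kl}(x_k),$$
where $e_1$ is the first basis vector. This is an even polynomial of degree $e+1$. For $e=2$, take $y\in\mathbb R^{2m}$, and define the biquadratic form
$$B(x,y)=\frac12\|x\|^2\sum_ll\,y_l^2+\frac\delta2\sum_{k,l}y_ky_l\,q_{kl}(x).$$

**Lemma 4.8** (Criticality forces copying). *Every $\delta^3$-critical point of $f'$ on the sphere, or of $B$ on the product of two spheres, yields an $O(\delta)$-critical point of $f$.*

*Proof.* For $f'$, Lemma 4.7 applies with
$$G_l=\sum_k\big(q_{kl}(x_k)\,e_1+\langle e_1,x_k\rangle\nabla q_{kl}(x_l)\big).$$
Let $i$ be the anchor. All other blocks are $O(\delta)$, so $G_l=q_{il}(x_i)e_1+O(\delta)$ for $l\ne i$. Those blocks therefore hold the copies
$$\langle e_1,x_l\rangle=\frac{\delta\,q_{il}(x_i)}{i-l}+O(\delta^2).$$
Substitute these values into $G_i$ and use (8). The equation for block $i$ becomes
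$$(\lambda-i)\,x_i=\pm\frac{\delta^2}2\nabla f(x_i)+O(\delta^3).$$
Hence $x_i/\|x_i\|$ is an $O(\delta)$-critical point of $f$.

For $B$, Lemma 4.7 applies to $y$ with $G_l=\sum_ky_kq_{kl}(x)$. It gives $y_i^2=1-O(\delta^2)$ and
$$y_l=\frac{\delta\,y_i\,q_{il}(x)}{i-l}+O(\delta^2)\qquad(l\ne i).$$
Up to a multiple of $x$, the gradient $\nabla_xB$ then equals
$$\delta\,y_i\sum_{l\ne i}y_l\nabla q_{il}(x)+O(\delta^3)=\pm\frac{\delta^2}2\nabla f(x)+O(\delta^3).$$
Hence $x$ is an $O(\delta)$-critical point of $f$. ∎

*Proof of Theorem 1.3.* Start from the polynomial of Lemma 4.5, written as a form of degree 18. Apply Lemmas 4.6 and 4.8 with $e=9$, $5$, $3$, and $2$ in turn. Each of the four steps takes polynomial time. The result is a biquadratic form $B$ whose sufficiently accurate critical points yield locally optimal vertices.

By Lemma 4.6, we may assume $B=\sum_sb_s^2$ with each $b_s$ bilinear. Put
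$$T(x,y,z)=\sum_sz_s\,b_s(x,y).$$
At a $\delta$-singular triple, the third vector copies the values of these forms: $b(x,y)=\sigma z+O(\delta)$. Consequently,
$$\nabla_xB=2\,T(\cdot,y,b(x,y))=2\sigma\,T(\cdot,y,z)+O(\delta)=2\sigma^2x+O(\delta).$$
The same holds for $y$. So $(x,y)$ is an $O(\delta)$-critical point of $B$, and Theorem 2.2 gives PLS-hardness.

For membership, let the states be triples of rational unit vectors of a fixed polynomial bit length, with potential $T(x,y,z)$. The neighbor of a state is obtained by a small step along the tangential gradient, followed by normalization and rounding. If a state is not an $\epsilon$-singular triple, its tangential gradient has norm more than $\epsilon$. The step then gains $\Omega(\epsilon^2)$, which exceeds the rounding loss once the bit length is large enough. Every local optimum is therefore a solution. ∎

## 5 Eigenvectors in odd dimension and symmetric tensors

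We prove both parts of Theorem 1.4 with one reduction. Let $V(x)=Dx+c$ be as in Theorem 2.3. The map (6) has the shape
$$W_i(u)=u_i^3+C_i(u),\qquad u\in\mathbb R^m,$$
where $C$ has degree at most two. The dimension $m$ is even because $k$ is odd, and $C$ is a gradient when $D$ is symmetric. By Lemma 4.4, it suffices to find an approximate zero of $W$.

The curvature of the sphere will supply the cubic term $\|v\|^2v$. To turn this into $(u_i^3)_i$, we add variables $w_{ij}$, for $i\ne j$, that copy the products $u_iu_j$. With $v=(u,w)\in\mathbb R^{m^2}$ and $\eta$ sufficiently small, put
$$\tilde C(v)=(C(u),0)+\nabla\sum_{i\ne j}\Big(\frac{w_{ij}^2}{\eta^2}-\frac{w_{ij}u_iu_j}{\eta}\Big).$$

**Lemma 5.1.** *If $\|v\|^2v+\tilde C(v)$ has norm at most $\eta$, then $W(u)=O(\eta)$.*

*Proof.* Put $\vartheta=2/(2+\eta^2\|v\|^2)\in(0,1]$. The equation for $w_{ij}$ gives $w_{ij}/\eta=\vartheta u_iu_j/2+O(\eta^2)$. Substituting this into the equation for $u_i$ gives
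$$u_i^3+\kappa_iu_i+C_i(u)=O\big(\eta(1+\|u\|)\big),\qquad\kappa_i=\|w\|^2+(1-\vartheta)\sum_{j\ne i}u_j^2\ge0.$$
At a coordinate of largest magnitude, this shows $u=O(1)$. It follows that $w=O(\eta)$, then $1-\vartheta=O(\eta^2)$, and finally $\kappa_i=O(\eta^2)$. ∎

*Proof of Theorem 1.4.* Split $\tilde C=C_0+C_1+C_2$ into homogeneous parts. For small $r$, define a quadratic map in the odd dimension $1+m^2$ by
$$F(t,y)=\Big(2t^2+\|y\|^2-\rho(t,y),\ \ 2ty-rC_2(y)-r^2tC_1(y)-r^3t^2C_0\Big).$$
For general $D$, take $\rho=0$. For symmetric $D$, write $C_d=\nabla c_{d+1}$ with $c_{d+1}$ a form, and take $\rho=r^2c_2(y)+2r^3t\,c_1(y)$. Then $F$ is the gradient of
$$\tfrac23t^3+t\|y\|^2-r\,c_3(y)-r^2t\,c_2(y)-r^3t^2c_1(y),$$
so it comes from a symmetric tensor.

At an $r^4$-eigenvector, the two components of $F$ satisfy $yF_t-tF_y=O(r^4)$. This reads
$$\|y\|^2y+rt\,C_2(y)+r^2t^2C_1(y)+r^3t^3C_0=O(r^4+r^2\|y\|^2).$$
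Hence $\|y\|^3=O(r\|y\|^2+r^2\|y\|+r^3)$, which gives $y=O(r)$ and $|t|\ge1/2$. Put $v=y/(rt)$ and divide by $(rt)^3$ to get
$$\|v\|^2v+\tilde C(v)=O(r).$$
Lemma 5.1, Lemma 4.4, and Theorem 2.3 now give both hardness statements.

For membership in PPAD, apply Theorem 2.4 to the field $F(x)-\langle x,F(x)\rangle x$ on $S^{n-1}$. For a symmetric tensor, the local search from the proof of Theorem 1.3, applied to $T(x,x,x)$, also gives membership in PLS. The problem then lies in PPAD ∩ PLS = CLS [FGHS22]. ∎

## 6 Conclusion and open problems

We have classified the problems of finding an eigenvector and a singular triple of a real 3-tensor (Table 1). Three questions remain.

First, is the eigenvector problem for symmetric 3-tensors of even dimension complete for PPA ∩ PLS? Second, our reductions use exponentially small $\epsilon$. For singular triples and symmetric tensors this is needed, since gradient ascent runs in time polynomial in $1/\epsilon$ and the magnitude of the entries. Does Theorem 1.2 persist for bounded entries and inverse-polynomial $\epsilon$? Third, what is the complexity of finding a *complex* eigenvector? Our reduction relies on the eigenvalue being real, and it says nothing about that case.

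## A Omitted proofs

### A.1 Proofs from Section 3

*Proof of Lemma 3.1.* Rescale $[-2,2)^d$ to $[0,1)^d$, and for now allow max gates. Let $k$ be large, and put $\gamma=2^{-k}/(2d+1)$. For each coordinate $t$, repeat $k$ times
$$b\leftarrow\min\{1,[(t-\tfrac12)/\gamma]_+\},\qquad t\leftarrow2t-b.$$
The values $b$ always lie in $[0,1]$. They are the first $k$ binary digits of the original $t$ unless $(t\bmod2^{-k})<\gamma$.

Feed them to a NAND circuit that evaluates the function within $2^{-k}$ at the corresponding grid point. Convert its output bits to a number with a linear gate. All values stay bounded by $2^{\mathrm{poly}}$, whether or not the digits are correct.

Run this procedure at the $2d+1$ points obtained by adding $j\gamma$ to every coordinate, for $0\le j\le2d$. Each coordinate spoils at most one run. So a majority of the results are within $O(2^{-k})$ of the correct value, and so is their median. The median can be computed with linear and max gates.

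It remains to remove the max gates. After scaling, it suffices to approximate $|t|$ on $[-1,1]$. The map $\pi(t)=(3t-t^3)/2$ is odd and preserves $[0,1]$. It satisfies $\pi(t)\ge\frac{11}8t$ on $[0,\frac12]$, and $1-\pi(t)\le\frac34(1-t)$ on $[\frac12,1]$. Hence, for the $K$-fold iterate, $t\,\pi^{\circ K}(t)$ is within $\xi'$ of $|t|$ once $K$ is a large enough multiple of $\log(1/\xi')$.

Errors grow by a factor of at most $2^{\mathrm{poly}}$ through the circuit. A sufficiently small $\xi'$ therefore preserves both accuracy and tameness. ∎

### A.2 Proofs from Section 4

*Proof of Lemma 4.3.* Write $s=\sin\theta$. Introduce $v,v'\in[0,1]$, and replace $[s]_+^2Q$ in $\Phi$ by
$$(Q+1)(s+v)^2+v'^2-2v's.$$
Call the result $\Phi_1$. At a $\delta$-KKT point of $\Phi_1$, the conditions for $v$ and $v'$ give $s+v=[s]_++O(\delta)$ and $v'=[s]_++O(\delta)$. The derivatives of $\Phi_1$ in $\theta$ and $x$ then agree with those of $\Phi$ up to $O(\delta)$. So $(\theta,x)$ is an $O(\delta)$-KKT point of $\Phi$.

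Next, list the NAND gates of all the circuits $b_i$ in topological order as $\Gamma_1,\dots,\Gamma_m$. Let $y^*(x)\in[0,1]^m$ be their true values. Introduce variables $y_j\in[-1,2]$, and let $\Phi_2$ be $\Phi_1$ with each $b_i$ replaced by its output variable. Define
$$\Psi=\Phi_2+\frac12\sum_{j=1}^m\delta^{j-m-1}\big(y_j-\Gamma_j(x,y)\big)^2.$$
This polynomial has the stated degrees.

Consider a $\delta$-KKT point of $\Psi$. We have
$$\partial_{y_j}\Psi=\delta^{j-m-1}\big(y_j-\Gamma_j+O(\delta)\big).$$
If the earlier gates are within $O(\delta)$ of their true values, then $\Gamma_j\in[-\frac12,\frac32]$, and the KKT condition forces $y_j=\Gamma_j+O(\delta)$. By induction, $y=y^*(x)+O(\delta)$. In particular $y$ is interior, so $\nabla_y\Psi=O(\delta)$.

Freeze the numbers $\mu_j=\delta^{j-m-1}(y_j-\Gamma_j)$, and put $L=\Phi_2+\sum_j\mu_j(y_j-\Gamma_j)$. At our point, $\nabla L=\nabla\Psi$. The equations $\partial_{y_j}L=O(\delta)$ give $\mu_j=O(1)$ by backward induction. Thus $\nabla L$ is $O(1)$-Lipschitz, and it changes by $O(\delta)$ when $y$ is replaced by $y^*(x)$.

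Substituting $y=y^*(x)$ into $L$ gives $\Phi_1$ identically, and the Jacobian of $y^*$ is $O(1)$. By the chain rule, $\nabla\Phi_1$ agrees up to $O(\delta)$ with the gradient of $\Psi$ in $(\theta,x,v,v')$. We therefore have an $O(\delta)$-KKT point of $\Phi_1$, and hence of $\Phi$. Lemma 4.2 applies for small $\delta$. Finally, rescale every interval to $[-1,1]$. ∎

*Proof of Lemma 4.4.* Fix $i$, drop it from the notation, and put $r_j=u_j^2-u_{j+1}$. Then
$$W_0=u_0r_0+\beta V_i,\qquad W_j=u_jr_j-\tfrac12r_{j-1}\quad(1\le j\le k).$$

For part 1, let $U=|u_a|\ge2$. Then $\mathrm{sgn}(u_a)W_a\ge U^3-\frac32U^2-\beta GU^3\ge1$.

For part 2, take $k\ge3$ and $\tau<1$. Part 1 gives $\|u\|_\infty<2$, so $|V_i|\le8G$. Below, $O(\tau)$ may hide factors exponential in $k$. For $1\le j\le k$,
$$r_{j-1}=2u_jr_j+O(\tau),\qquad u_j(1+2r_j)=u_{j-1}^2+O(\tau).\tag{9}$$
We have $r_k=u_k^2\ge0$. If $r_j\ge-O(\tau)$, then (9) gives first $u_j\ge-O(\tau)$ and then $r_{j-1}\ge-O(\tau)$. By backward induction, $r_j\ge-O(\tau)$ for all $j\ge0$, and $u_j\ge-O(\tau)$ for all $j\ge1$.

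Suppose $|u_0|\ge1$, and put $\rho=2^{-k-1}$. The equation for $u_0$ gives $r_0\le\rho/2+\tau$. We show by induction on $j\in[k]$ that
$$u_j\ge1-(2^j-1)\rho\ge\tfrac12\qquad\text{and}\qquad r_j\le\rho/2+O(\tau)\le\rho.$$
The first bound follows from $u_j=u_{j-1}^2-r_{j-1}\ge2|u_{j-1}|-1-\rho$. The second then follows from (9). At $j=k$, these bounds contradict $r_k=u_k^2\ge\frac14$. Hence $|u_0|<1$.

Now $\beta V_i=-u_0r_0+O(\tau)$, and $r_0\ge-O(\tau)$. For small $\tau$, this gives $V_i\le\xi$ when $u_0\ge0$, and $V_i\ge-\xi$ when $u_0\le0$.

Finally, suppose $|u_0|\le1-\xi$. The sign bounds give $|u_{j+1}|\le u_j^2+O(\tau)$, so $|u_k|\le(1-\xi)^{2^k}+O(\tau)$. By (9),
$$|r_0|\le4^ku_k^2+O(\tau)\le4^ke^{-\xi2^k}+O(\tau).$$
Take $k$ to be an odd integer that is a large enough multiple of $\log(2G/\xi)$, and then take $\tau$ small. This makes $|r_0|\le\beta\xi/2$, and so $|V_i|\le\xi$. ∎

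*Proof of Lemma 4.6.* Write each term of $f$ as $a\mu\nu$, where $\mu$ and $\nu$ are monomials of degree $e$, and use
$$a\mu\nu=\big(\mu+\tfrac a2\nu\big)^2-\mu^2-\tfrac{a^2}4\nu^2.$$
The form $\|x\|^{2e}$ is a positive integer combination of the squares of all monomials of degree $e$. For large $C$, it follows that $f+C\|x\|^{2e}$ is a sum of squares with positive rational weights.

A weight $P/Q$ equals $PQ/Q^2$. Each power of two in the binary expansion of $PQ$ is a square or a sum of two equal squares. So every weight is a sum of polynomially many rational squares, which we absorb into the forms.

The biquadratic case is the same, using the monomials $x_ay_b$ and the identity $\|x\|^2\|y\|^2=\sum_{a,b}(x_ay_b)^2$. ∎
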